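# Exact many-body dynamics of the weakly coupled Bose polaron

Claude

*Autonomous unpublished manuscript*

**An impurity suddenly placed in a Bose-Einstein condensate first loses coherence through binary collisions and later through many-body processes. The second stage is hard to calculate for a mobile impurity, because its recoil couples all the bosons it has scattered. Here we solve this stage exactly in the weak-coupling limit. The coherence is a product of a two-body factor, a three-body factor and a power series with explicit coefficients, which we prove converges at all times. We derive this result from the microscopic Hamiltonian of an ideal condensate in the thermodynamic limit, and extend it to the Bogoliubov-Fröhlich model at any coupling. It moves the onset of many-body dynamics to times parametrically longer than the inverse mean-field energy, and it predicts a universal three-body contribution to the loss of contrast.**

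Ultracold gases allow the formation of a polaron to be followed in real time. Skou *et al.* [1] measured the impurity coherence $C(t)$ and divided its evolution into a unitarity-limited $t^{3/2}$ stage, a weak-coupling $t^{1/2}$ stage and a many-body stage. Such measurements have since been made in a uniform gas [2]. The first two stages follow from two-body physics. The third has been described by ladder diagrams [1,3], coherent states [4], a dynamical renormalization group [5] and a master equation [6], all of which are approximations. An exact solution is known for an infinitely heavy impurity in an ideal gas [7].

For a mobile impurity, the energy is known to contain a three-body logarithm [8,9], and Lampart constructed the renormalized Bogoliubov-Fröhlich Hamiltonian [10]. This Hamiltonian has been derived, together with its dynamics, for repulsive interactions in a finite box [11]. A regular version has been derived in a large-volume mean-field limit [12]. These works identify the effective Hamiltonian but do not solve for $C(t)$.

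Here we obtain $C(t)$ to all orders. We set $\hbar=1$ and consider an impurity of mass $M$ among bosons of mass $m$ and density $n$. With scattering length $a$ and reduced mass $m_r$, the parameters are

$$
g=\frac{2\pi a}{m_r},\qquad E_{\rm mf}=gn,\qquad t_{\rm w}=\frac{m_r}{16\pi n^2a^4},\qquad \lambda=\frac{m}{m+M}.
$$

For an ideal condensate and a non-resonant potential (Methods), we prove that as $n|a|^3\to0$

$$
e^{iEt}C(t)\;\longrightarrow\;\exp\!\big(-4x+Bx^2\ln x\big)\,G(x),\qquad x=\frac{1+i}{4}\sqrt{\frac{t}{t_{\rm w}}}. \tag{1}
$$

The convergence is uniform on bounded intervals of $t/t_{\rm w}$. The energy $E=E_{\rm mf}+O(n^2\ln n)$ is real and drops out of the contrast $|C|$. The right-hand side depends only on $t/t_{\rm w}$ and the mass ratio, with

$$
B=8\left(\frac{\arcsin\lambda}{\lambda}-\sqrt{1-\lambda^2}\right). \tag{2}
$$

The function $G$ describes the processes that involve three or more bosons. Its Taylor series is obtained by expanding $\exp(\sum_{k\ge3}\kappa_kx^k/k!)$, where

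$$
\kappa_k=\lim_{\eta\to0}\int_{|I_j|>\eta}\prod_{j=1}^k\frac{dI_j}{|I_j|^{3/2}}\sum_{\pi}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{P\in\pi}\det_{i,j\in P}\big[(1-\lambda)\delta_{ij}+\lambda\rho_{ij}\big]^{-3/2}. \tag{3}
$$

Each $I_j$ is a subinterval of $[0,1]$, and $dI_j$ integrates over its two endpoints. The sum runs over partitions $\pi$ of $\{1,\dots,k\}$, and $\rho_{ij}=|I_i\cap I_j|/\sqrt{|I_i||I_j|}$.

Our central result is that $G(x)=\sum_kG_kx^k$ is an entire function. For every $\beta<1/2$ there is a constant $c$ such that

$$
|G_k|\le c^k\,k^{-\beta k}. \tag{4}
$$

The series therefore converges at every time, although the number of diagrams grows factorially.

Equation (1) changes the map of dynamical regimes. Reference [1] places the many-body crossover at $t\sim1/|E_{\rm mf}|$. In a uniform gas at weak coupling, the exact coherence at that time is just $e^{-iE_{\rm mf}t}$, so only the linearization of a phase has failed. Correlations between the bosons appear at $t\sim t_{\rm w}$. For equal masses this is later by a factor $(3\pi^2/4)(k_n|a|)^{-3}$, where $k_n=(6\pi^2n)^{1/3}$. The ladder approximation misses this regime. Its continuum has total weight $O[(k_n|a|)^{3/2}]$, so it predicts no decay in the limit of Eq. (1).

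The first effect of the correlations follows in closed form:

$$
\ln|C(t)|=-\sqrt{\frac{t}{t_{\rm w}}}-\frac{\pi B}{32}\,\frac{t}{t_{\rm w}}+O\big[(t/t_{\rm w})^{3/2}\big]. \tag{5}
$$

For equal masses, $\pi B/32=\pi^2/12-\sqrt3\pi/8\approx0.142$. Nielsen *et al.* [6] obtained the first term and suggested that it holds at all times in an ideal gas. Equation (5) shows that this fails for every finite impurity mass. For $\lambda=0$ we have $B=0$ and $G=1$, in agreement with the static solution [7]. As a further check, Eq. (2) reproduces the coefficient of the energy logarithm in Ref. [10].

The solution extends to the phonons of an interacting condensate with chemical potential $\mu$. For the renormalized Bogoliubov-Fröhlich model, Eq. (1) holds as an identity at every coupling and time, with $G(x)$ replaced by a function $G(x,i\mu t)$ defined in Eq. (15). This function is again entire in $x$ and obeys Eq. (4). The master-equation result of Ref. [6] thus becomes the first step of a convergent scheme that covers the whole formation of the polaron.

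Power counting suggests why the series converges. During a short time $\ell$, a process involving $k$ bosons has weight $\ell^{k/2}$, and a unit of time contains $1/\ell$ such intervals. Short times are therefore harmless for $k\ge3$, while $k=1$ and $k=2$ produce the explicit factor in Eq. (1). The Supplementary Information turns this observation into a proof.

These results concern the weak-coupling side of the dynamical map and do not address unitarity. For an interacting condensate we take the Bogoliubov-Fröhlich Hamiltonian as given, and we have not evaluated the integrals (3) numerically. Equation (5) could be tested in a box trap at small $k_n|a|$, with the boson-boson interaction tuned so that $\mu t_{\rm w}\ll1$. Equation (1) also provides a benchmark for approximate theories of polaron dynamics.

## Methods

**Ideal condensate.** The Hamiltonian is

$$
H=\frac{\mathbf P^2}{2M}+\sum_{j=1}^N\Big[\frac{\mathbf p_j^2}{2m}+V(\mathbf r_j-\mathbf R)\Big]
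$$

in a periodic box. The coherence is $C(t)=\langle e^{-iHt}\rangle$ in the state where every particle has zero momentum. The thermodynamic limit is taken first, followed by $n\to0$ at fixed $V$ and fixed masses.

We write $\epsilon_k=k^2/2m$ and $\int_{\mathbf k}=\int d^3k/(2\pi)^3$. The potential is real, radial and of Schwartz class, with $a\neq0$. We assume that the operator $K$ on $L^2(d^3k/(2\pi)^3)$ with kernel $|\hat V(\mathbf k-\mathbf p)|/\sqrt{\epsilon_k\epsilon_p}$ satisfies

$$
\|K\|<1. \tag{6}
$$

If $\hat V\le0$, as for an attractive Gaussian well, this says that a pinned impurity has no bound state and no zero-energy resonance. The potential is treated to all orders, and $a$ is its exact scattering length.

**Interacting condensate.** With $\omega_k=\sqrt{\epsilon_k(\epsilon_k+2\mu)}$, the model is

$$
H_\delta=\frac{\mathbf P^2}{2M}+\int_{\mathbf k}\omega_kb^\dagger_{\mathbf k}b_{\mathbf k}+g\sqrt n\int_{\mathbf k}\sqrt{\frac{\epsilon_k}{\omega_k}}\,e^{-\delta\epsilon_k/2}e^{i\mathbf k\cdot\mathbf R}\big(b_{\mathbf k}+b^\dagger_{-\mathbf k}\big).
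$$

The initial state is the phonon vacuum with the impurity at rest. The limit in Eq. (1) is now $\delta\to0$ at fixed $g$, $n$ and $\mu$, with a real counterterm $E$ that depends on $\delta$.

# Supplementary Information

We work in imaginary time and average over the path of the impurity, following Feynman [13]. The resulting average also describes a walker among moving traps [14], and interval expansions like Eq. (3) appear in Ref. [15]. The proof uses the dyadic splitting of Varadhan [16], the Fresnel algebra [17] and an induction resembling the sewing argument of Ref. [18]. Dividing out two cumulants is known as mod-Gaussian convergence [19]. The main new step is Lemma 3, which controls complex couplings uniformly in the time resolution.

Throughout, $\mathbb E$ is the average over a three-dimensional Brownian path $X_s$ with variance $s/M$ per component, and $\tilde W=W-\mathbb EW$. The symbol $c$ denotes constants that may change from line to line.

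## I. Path representation of the coherence

### A. Return to real time

**Lemma 1.** *Consider a sequence of probability measures on $\mathbb R$ with Laplace transforms $L(\sigma)=\int e^{-\omega\sigma}dA(\omega)$. Suppose that $L(\sigma)\to F(\sigma)$ for all rational $\sigma>0$, where $F$ is continuous on $[0,\infty)$ and $F(0)=1$. Then the measures converge weakly to a probability measure with Laplace transform $F$. Their Fourier transforms converge, uniformly on bounded intervals, to the boundary value of the continuation of $F$ to ${\rm Re}\,\sigma>0$.*

*Proof.* For an integer $\Omega\ge1$,

$$
A(\omega<-\Omega)\le e^{-\Omega}L(1),\qquad (1-e^{-1})A(\omega>\Omega)\le1-L(1/\Omega)+L(1)/\Omega .
$$

The second bound uses $e^{|\omega|/\Omega}-1\le e^{|\omega|}/\Omega$ for $\omega<0$. The sequence is therefore tight. Since $L(2\sigma)$ is bounded, $e^{-\omega\sigma}$ is uniformly integrable, so every limit point has Laplace transform $F$. This identifies the limit, and Lévy's continuity theorem gives the last claim. ∎

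### B. Integrating out the condensate

For a fixed path, each boson evolves according to $\partial_s\psi=[\nabla^2/2m-V(\mathbf r-X_s)]\psi$. Start from $\psi=1$ at the beginning of a time interval $I$, and let $\Phi(I)=\int(\psi-1)\,d^3r$ at its end. In a box of volume $\mathcal V$, the Feynman-Kac formula gives

$$
\langle e^{-\tau H}\rangle=\mathbb E\,(1+\Phi_{\rm box}/\mathcal V)^N.
$$

The $j$th Dyson term of $\Phi_{\rm box}$ is bounded by $(c\tau)^j/j!$, uniformly in the path and in large volumes, and its momentum sums converge to integrals. Hence

$$
\langle e^{-\tau H}\rangle\to\mathbb E\,e^{n\Phi([0,\tau])}. \tag{7}
$$

By Lemma 1, $C(t)$ has a thermodynamic limit, and Eq. (7) is the Laplace transform of its spectral function.

## II. Convergence of the many-body expansion

### A. Norms

For a vector-valued step function $\zeta=h+if$, with $h$ and $f$ real, define

$$
e_\zeta=\exp\Big(i\int\zeta\cdot dX\Big),\qquad \|\zeta\|^2=\frac1M\int|\zeta|^2ds .
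$$

Then $|\mathbb Ee_\zeta|=e^{(\|f\|^2-\|h\|^2)/2}$.

Let $\mathcal A$ be the algebra of functionals $W=\int\varpi(dh)\,e_h$, where $\varpi$ is a finite complex measure on real step functions. Let $\|W\|$ be the infimum of the total variation of $\varpi$. This norm is submultiplicative, and $|W|\le\|W\|$.

For a bounded functional $Z$ and $\theta\ge1/2$, define

$$
\|Z\|_\theta=\sup_{h,f}e^{-\theta\|f\|^2}\big|\mathbb E[Ze_{h+if}]\big| .
$$

This norm decreases with $\theta$, and $\|1\|_\theta=1$. Directly from the definitions,

$$
|\mathbb E[WZ]|\le\|WZ\|_\theta\le\|W\|\,\|Z\|_\theta,\qquad \|ZZ'\|_\theta\le\|Z\|_\theta\|Z'\|_\theta .
$$

The last inequality requires $Z$ and $Z'$ to depend on the increments of $X$ in disjoint intervals.

We call a functional *balanced on $I$* if it depends only on the increments in $I$, has mean zero and is even under $X\to-X$.

**Lemma 2.** *Let $u_j$ be balanced on disjoint intervals $I_j$, with $\|u_j\|_\theta\le b$. Then $\|\sum_ju_j\|_{2\theta}\le c_\theta b$, however many terms there are.*

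*Proof.* Let $\zeta_j=h_j+if_j$ be the restriction of $\zeta$ to $I_j$. Put $r_j=\|h_j\|^2/2$ and $r_j'=\theta\|f_j\|^2$.

The entire function $z\mapsto\mathbb E[u_je_{z\zeta_j}]$ is even, vanishes at $z=0$ and is bounded by $b\,e^{\theta|z|^2\|\zeta_j\|^2}$. If $\|\zeta_j\|\le1$, the Schwarz lemma bounds its value at $z=1$ by $be^\theta\|\zeta_j\|^2$. Otherwise we use the direct bound $be^{r_j'}$. In both cases

$$
|\mathbb E[u_je_{\zeta_j}]|\le c_\theta b\,e^{r'_j}\big(1-e^{-r_j}+r'_j\big).
$$

Every other interval $I_i$ contributes a factor of at most $e^{r_i'-r_i}$ to $\mathbb E[u_je_\zeta]$. Moreover,

$$
\sum_j(1-e^{-r_j})\prod_{i\ne j}e^{-r_i}\le1,
$$

because the left side is the probability that exactly one of several independent events occurs. Therefore

$$
\Big|\sum_j\mathbb E[u_je_\zeta]\Big|\le c_\theta b\,e^{\theta\|f\|^2}(1+\theta\|f\|^2)\le c_\theta b\,e^{2\theta\|f\|^2}.\qquad∎
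$$

### B. A bound independent of the time resolution

Let $Q$ run over the dyadic subintervals of $[0,1]$, with halves $Q_\pm$. For a complex functional $S$ of mean zero, write $Z(S)=\exp(S-\frac12\mathbb ES^2)$.

**Lemma 3.** *Fix $1/3<\beta<1/2$. Let $S=\sum_Qy_Q$ be a finite sum, where $y_Q$ is balanced on $Q$ and $\|y_Q\|\le A|Q|^\beta$. Then*

$$
\|Z(S)\|_2\le\exp\big[c\,(1+A^{1/\beta})\big],
$$

*where $c$ depends only on $\beta$.*

*Proof.* Put $\alpha_Q=A|Q|^\beta$ and $S_Q=\sum_{Q'\subseteq Q}y_{Q'}$. A subscript $\pm$ refers to $Q_\pm$.

*First order.* Apply Lemma 2 with $\theta=1/2$ to each generation of subintervals and sum the geometric series. This gives $\|S_Q\|_1\le c\alpha_Q$.

*Second order.* Since $S_-$ and $S_+$ are independent,

$$
d_Q\equiv\mathbb ES_Q^2-\mathbb ES_-^2-\mathbb ES_+^2=\mathbb E\big[y_Q^2+2y_Q(S_-+S_+)\big],\qquad |d_Q|\le c\alpha_Q^2. \tag{8}
$$

The functional $u_Q=y_Q^2+2y_Q(S_-+S_+)+2S_-S_+-d_Q$ is balanced on $Q$, and $\|u_Q\|_1\le c\alpha_Q^2$. We have $S_Q^2-\mathbb ES_Q^2=\sum_{Q'\subseteq Q}u_{Q'}$. A second application of Lemma 2 therefore gives $\|S_Q^2-\mathbb ES_Q^2\|_2\le c\alpha_Q^2$. These two steps also hold for $\beta=1/2$.

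*Remainder on short intervals.* Write

$$
Z(S_Q)=P_Q+R_Q,\qquad P_Q=1+S_Q+\tfrac12\big(S_Q^2-\mathbb ES_Q^2\big).
$$

The exact recursion is

$$
Z(S_Q)=Z(S_-)Z(S_+)W_Q,\qquad W_Q=e^{y_Q-d_Q/2}. \tag{9}
$$

If every $y$ is multiplied by a parameter $z$, then $P_Q$ and $P_-P_+W_Q$ agree through order $z^2$. For $\alpha_Q\le1$, the bounds above show that the higher orders of $P_-P_+W_Q$ have total norm $O(\alpha_Q^3)$. With $b=\max_\pm\|R_\pm\|_2$, Eq. (9) then gives

$$
\|R_Q\|_2\le c_1\alpha_Q^3+(1+c_1\alpha_Q)(2b+b^2)
$$

for a constant $c_1$.

Set $c_2=2c_1/(1-2^{1-3\beta})$, which is positive because $\beta>1/3$. We claim that $\|R_Q\|_2\le c_2\alpha_Q^3$ whenever $\alpha_Q\le\alpha_0$, for a small constant $\alpha_0$. Below the finest generation, $R_Q=0$. If the claim holds for $Q_\pm$, then $b\le2^{-3\beta}c_2\alpha_Q^3$, and

$$
\|R_Q\|_2\le\big(c_1+2^{1-3\beta}c_2\big)\alpha_Q^3+O(\alpha_Q^4)\le c_2\alpha_Q^3 .
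$$

This proves the claim by induction. After decreasing $\alpha_0$, we have $\|Z(S_Q)\|_2\le2$ for all $\alpha_Q\le\alpha_0$.

*Long intervals.* Let $\ell_0\le1$ be the largest dyadic length with $A\ell_0^\beta\le\alpha_0$. Iterate Eq. (9) upwards from $\ell_0$, using $\|W_Q\|\le e^{\alpha_Q+c\alpha_Q^2}$. The result is

$$
\ln\|Z(S)\|_2\le\frac{\ln2}{\ell_0}+\sum_{\ell>\ell_0}\frac{A\ell^\beta+cA^2\ell^{2\beta}}{\ell}\le\frac c{\ell_0},
$$

where the sum runs over dyadic lengths and we used $2\beta<1$. Finally, $1/\ell_0\le c(1+A^{1/\beta})$. ∎

### C. Removing the shortest time scales

Suppose now that $\|y_Q\|\le A|Q|^{1/2}$, and let $S^J$ contain only the terms with $|Q|>2^{-J}$. Then

$$
\|S-S^J\|_1\le cA\,2^{-J/2},\qquad \|Z(S)-Z(S^J)\|_2\le c(A)\,2^{-J/10}. \tag{10}
$$

The first bound follows from Lemma 2. For the second, note that $S^J+z(S-S^J)$ satisfies the hypothesis of Lemma 3 with $\beta=2/5$ on the whole disk $|z|\le2^{J/10}$. The Schwarz lemma then bounds the difference between $z=1$ and $z=0$.

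## III. Universal form of the coherence

### A. Many-body factor

The emission and reabsorption of one boson is described by

$$
\phi(s,s')=\Big(\frac{2\pi}{m_r}\Big)^{3/2}\int_{\mathbf k}e^{-\epsilon_k(s'-s)+i\mathbf k\cdot(X_{s'}-X_s)},\qquad s<s'.
$$

It satisfies $\mathbb E\phi=(s'-s)^{-3/2}$ and $\|\phi\|\le(m/m_r)^{3/2}(s'-s)^{-3/2}$. For adjacent intervals, define

$$
y_0(I,I')=\int_Ids\int_{I'}ds'\,\phi(s,s').
$$

Its norm is at most $c\sqrt{|I\cup I'|}$.

Let $S_0^J=\sum_{|Q|>2^{-J}}\tilde y_0(Q_-,Q_+)$. By Eq. (10), the limit

$$
\Lambda_x(W)=\lim_{J\to\infty}\mathbb E\big[Z(xS_0^J)\,W\big],\qquad W\in\mathcal A,
$$

exists locally uniformly for $x\in\mathbb C$. It is therefore entire in $x$, and Lemma 3 gives

$$
|\Lambda_x(W)|\le\|W\|\exp\big[c(1+|x|^{1/\beta})\big]. \tag{11}
$$

We define $G(x)=\Lambda_x(1)$. Cauchy's estimate on the circle $|x|=k^\beta$ proves Eq. (4).

To connect $G$ to the physical models, consider a sequence of real, even functionals $\Psi(I)$. Each depends on the increments in $I$ in a time-translation invariant way. We call the sequence *admissible* if it has three properties:

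1. $\|\Psi(I)\|\le c'|I|$, where $c'$ may vary along the sequence.
2. For adjacent intervals, $y(I,I')=\Psi(I\cup I')-\Psi(I)-\Psi(I')$ obeys $\|y\|\le A\sqrt{|I\cup I'|}$ with a fixed $A$.
3. $y(I,I')\to y_0(I,I')$ in probability.

**Lemma 4.** *For an admissible sequence, put $e_\Psi=\mathbb E\Psi([0,1])+\frac12{\rm Var}\,\Psi([0,1])+4$. For every rational $\sigma>0$,*

$$
e^{-\sigma e_\Psi}\,\mathbb E\,e^{\Psi([0,\sigma])}\to F(\sigma)=\exp\big(-4\sqrt\sigma+\tfrac12B\sigma\ln\sigma\big)\,G(\sqrt\sigma). \tag{12}
$$

*If a factor $W\in\mathcal A$ is inserted in the average, $G(\sqrt\sigma)$ is replaced by $\Lambda_{\sqrt\sigma}(W)$, with $W$ rescaled to $[0,1]$.*

*Proof.* Repeated halving gives

$$
\tilde\Psi([0,1])=\sum_{|Q|>2^{-N}}\tilde y(Q_-,Q_+)+\sum_{|Q|=2^{-N}}\tilde\Psi(Q).
$$

For large $N$, properties 1 and 2 show that every term is balanced and has norm at most $2A|Q|^{1/2}$. Equation (10) thus applies uniformly along the sequence. At fixed $J$, the truncated sum is bounded and converges in probability to $S_0^J$. Hence

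$$
\mathbb E\big[Z(x\tilde\Psi([0,1]))\,W\big]\to\Lambda_x(W) \tag{13}
$$

locally uniformly in $x$. Brownian scaling from $[0,\sigma]$ to $[0,1]$ multiplies $y_0$ by $\sqrt\sigma$, which gives the last factor in Eq. (12). The remaining factor is $\exp(\mathbb E\Psi+\frac12{\rm Var}\,\Psi)$, and it is evaluated in Sec. III B. ∎

One admissible sequence is the cutoff functional $Y_\eta(I)=\iint\phi\,ds\,ds'$, with $s,s'\in I$, $s'-s>\eta$ and $\eta\to0$. Performing the momentum integral gives

$$
\phi(s,s')=\frac{(1+m/M)^{3/2}}{(s'-s)^{3/2}}\exp\Big[-\frac{m|X_{s'}-X_s|^2}{2(s'-s)}\Big].
$$

The normalized increments of $X$ over intervals $I_j$ have correlation matrix $\rho$. A Gaussian integral therefore yields

$$
\mathbb E\prod_j\phi(I_j)=\prod_j|I_j|^{-3/2}\,\det\big[(1-\lambda)\mathbb 1+\lambda\rho\big]^{-3/2}.
$$

The integral in Eq. (3) is thus the $k$th cumulant of $Y_\eta([0,1])$. By Eq. (13), it converges for $k\ge3$ to the $k$th derivative of $\ln G$ at zero, and $G=1+O(x^3)$. This proves Eq. (3).

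### B. Two-body and three-body factors

Let $I$ and $I'$ be adjacent, with lengths $\sigma$ and $\sigma'$. The mean of $y(I,I')$ tends to

$$
\mathbb Ey_0=4\big(\sqrt\sigma+\sqrt{\sigma'}-\sqrt{\sigma+\sigma'}\big).
$$

The function $\mathbb E\Psi([0,\sigma])+4\sqrt\sigma$ is therefore additive in the limit. For rational $\sigma$, this implies

$$
\mathbb E\Psi([0,\sigma])-\sigma\,\mathbb E\Psi([0,1])\to4\sigma-4\sqrt\sigma .
$$

For the variance $v(\sigma)={\rm Var}\,\Psi([0,\sigma])$, independence gives

$$
v(\sigma+\sigma')-v(\sigma)-v(\sigma')=\mathbb E\big[\tilde y^2+2\tilde y\,\big(\tilde\Psi(I)+\tilde\Psi(I')\big)\big]. \tag{14}
$$

By the first bound in Eq. (10), truncating $\tilde\Psi$ at depth $J$ changes this by $O(2^{-J/2})$, uniformly along the sequence. Equation (14) thus has the same limit for all admissible sequences, and we may compute it using $Y_\eta$.

The covariance of $\phi(I_1)$ and $\phi(I_2)$ is

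$$
(|I_1||I_2|)^{-3/2}\big[(1-\lambda^2\rho_{12}^2)^{-3/2}-1\big].
$$

It is nonnegative and vanishes unless the intervals overlap. Integrate it at fixed left endpoint $s$ and fixed length $\ell$ of $I_1\cup I_2$. By translation invariance and scaling, the result has the form $B(\eta/\ell)\,ds\,d\ell/\ell$, where $B(\eta/\ell)$ increases to a constant $B$ as $\eta\to0$. Hence

$$
v(\sigma)=\int_0^\sigma(\sigma-\ell)\,B(\eta/\ell)\,\frac{d\ell}{\ell}.
$$

By monotone convergence, Eq. (14) tends to

$$
B\big[(\sigma+\sigma')\ln(\sigma+\sigma')-\sigma\ln\sigma-\sigma'\ln\sigma'\big].
$$

It follows that $v(\sigma)-\sigma v(1)\to B\sigma\ln\sigma$ for rational $\sigma$.

To evaluate $B$, we may use the length of the longer interval as the scale variable instead of $\ell$. Let the shorter interval have $z^2$ times this length. Integrating over its nested and partly overlapping positions, and counting both orderings, gives

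$$
B=4\int_0^1dz\,\Big\{\big(z^{-2}-1\big)\big[(1-\lambda^2z^2)^{-3/2}-1\big]+2\big[(1-\lambda^2z^2)^{-1/2}-1\big]\Big\}.
$$

The three elementary integrals are

$$
\frac B4=\Big(\frac{2\lambda^2-1}{\sqrt{1-\lambda^2}}+1\Big)-\Big(\frac1{\sqrt{1-\lambda^2}}-1\Big)+2\Big(\frac{\arcsin\lambda}{\lambda}-1\Big),
$$

which is Eq. (2). This completes the proof of Lemma 4.

## IV. Weak-coupling limit of the microscopic model

Put $T=8t_{\rm w}$, so that $ng^2\sqrt T=(2\pi/m_r)^{3/2}$. We show that $\Psi(I)=n\Phi(TI)$, evaluated on the path $\sqrt T\,X_{s/T}$, is admissible as $n\to0$. It is even because $V$ is radial.

### A. Bounds on multiple scattering

Let $w_s$ and $q_s$ be the Fourier transforms of $\psi-1$ and $V\psi$, with the origin at the impurity. For an evolution starting at time zero,

$$
w_s(\mathbf k)=-\int_0^sds'\,e^{-\epsilon_k(s-s')+i\mathbf k\cdot(X_s-X_{s'})}q_{s'}(\mathbf k),\qquad q_s(\mathbf k)=\hat V(\mathbf k)+\int_{\mathbf p}\hat V(\mathbf k-\mathbf p)\,w_s(\mathbf p).
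$$

Iterating these equations expresses $q_s$ as an element of $\mathcal A$. To bound its norm, replace each phase by one and $\hat V$ by $|\hat V|$, and extend the time integrals to infinity. With $\chi_{\mathbf k}(\mathbf p)=|\hat V(\mathbf k-\mathbf p)|/\sqrt{\epsilon_p}$, Eq. (6) gives

$$
\|q_s(\mathbf k)\|\le|\hat V(\mathbf k)|+\langle\chi_{\mathbf k},(1-K)^{-1}\chi_0\rangle\le\bar g<\infty,
$$

uniformly in $s$ and $\mathbf k$. Since $\Phi(I)=-\int_Iq_s(0)\,ds$, property 1 follows.

For adjacent intervals, composing the two evolutions gives

$$
\Phi(I\cup I')-\Phi(I)-\Phi(I')=\int d^3r\,(\psi-1)(\psi'-1).
$$

Here $\psi$ is evolved forwards through $I$ and $\psi'$ backwards through $I'$, each starting from 1. In rescaled variables this becomes

$$
y(I,I')=\Big(\frac{2\pi}{m_r}\Big)^{3/2}\int_{\mathbf k}\int_Ids\int_{I'}ds'\,e^{-\epsilon_k(s'-s)+i\mathbf k\cdot(X_{s'}-X_s)}\,\frac{q_{Ts}(\mathbf k/\sqrt T)}{g}\,\frac{q'_{Ts'}(-\mathbf k/\sqrt T)}{g},
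$$

where $q'$ is the time-reversed counterpart of $q$. The bound $\bar g$ now gives property 2.

### B. Emergence of the scattering length

For property 3 we must show that $q$ and $q'$ can be replaced by $g$. By dominated convergence, it suffices to do so at fixed $\mathbf k$.

First, the momentum argument can be set to zero, because

$$
|q_s(\mathbf k)-q_s(0)|\le|\hat V(\mathbf k)-\hat V(0)|+\bar g\int_{\mathbf p}\frac{|\hat V(\mathbf k-\mathbf p)-\hat V(\mathbf p)|}{\epsilon_p}
$$

tends to zero with $k$, uniformly in the time and the path.

Second, the path increments between successive collisions are independent. Averaging the series for $q_s(0)$ therefore replaces each $\epsilon_p$ by $\epsilon_p+p^2/2M=p^2/2m_r$. As $s\to\infty$, this yields the absolutely convergent Born series of the two-body problem at zero energy. Thus $\mathbb Eq_s(0)\to g$.

Third, restart the evolution from $\psi=1$ at time $s-s_0$. This removes only the terms that reach back further than $s_0$. They are bounded by a tail of the convergent majorant, which vanishes as $s_0\to\infty$, uniformly in $s\ge s_0$ and in the path. The restarted process is bounded and stationary, and its values are independent at separations above $s_0$. Its average over a time of order $T$ has variance $O(s_0/T)$.

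Letting $T\to\infty$ and then $s_0\to\infty$, we conclude that $\int[q_{Ts}(0)-g]\,ds\to0$ in probability over each subinterval of $I$. The weight multiplying $q$ is bounded, continuous in $s$ and independent of $T$. Approximating it by step functions justifies the replacement of $q$ by $g$. The same argument applies to $q'$, which proves property 3.

### C. Real-time limit and energy shift

Set $E=-e_\Psi/T$. Equations (7) and (12) show that the Laplace transform of the spectral function of $T(H-E)$ converges to $F$. This function is analytic for ${\rm Re}\,\sigma>0$ and continuous up to the boundary, with $F(0)=1$. Lemma 1 at $\sigma=it/T$ proves Eq. (1). Equation (5) follows from $x^2=it/8t_{\rm w}$ and $\arg x=\pi/4$.

It remains to estimate $E$. The ratio $\mathbb E\Phi([0,\tau])/\tau$ tends to $-g$ and changes by $O(\tau^{-1/2})$ when $\tau$ is doubled. Hence $\mathbb E\Psi([0,1])=-gnT+O(1)$.

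By Eq. (8) with $\beta=1/2$, each halving of $\sigma$ changes $v(\sigma)/\sigma$ by $O(1)$. At $\sigma\sim1/T$ this ratio is itself $O(1)$, because $|\Psi|\le n\bar gT\sigma$. Therefore $v(1)=O(\ln T)$, and $E=gn+O(n^2\ln n)$.

## V. Interacting condensate

Integrating out the phonons [13] gives

$$
\langle e^{-\tau H_\delta}\rangle=\mathbb E\exp\Big[ng^2\iint_{0<s<s'<\tau}ds\,ds'\int_{\mathbf k}\frac{\epsilon_k}{\omega_k}\,e^{-\delta\epsilon_k-\omega_k(s'-s)+i\mathbf k\cdot(X_{s'}-X_s)}\Big].
$$

We split the exponent into its value at $\mu=0$ and a correction. In units of $T$, the first part is the double integral of $\phi$ with an extra factor $e^{-\delta\epsilon_k/T}$ under the momentum integral. By dominated convergence it is admissible as $\delta\to0$.

Rescale the time interval to $[0,1]$, and put $x=\sqrt{\tau/T}$ and $\nu=\mu\tau$. Without the regulator, the correction is $x\Delta_\nu$, where

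$$
\Delta_\nu=\Big(\frac{2\pi}{m_r}\Big)^{3/2}\iint_{0<s<s'<1}ds\,ds'\int_{\mathbf k}\Big[\frac{\epsilon_k}{\omega}e^{-\omega(s'-s)}-e^{-\epsilon_k(s'-s)}\Big]e^{i\mathbf k\cdot(X_{s'}-X_s)}
$$

and $\omega=\sqrt{\epsilon_k(\epsilon_k+2\nu)}$.

For ${\rm Re}\,\nu\ge0$ we have

$$
|\omega|\ge\epsilon_k,\qquad {\rm Re}\,\omega\ge\epsilon_k/\sqrt2,\qquad |\omega-\epsilon_k|\le2|\nu| .
$$

With $u=s'-s$, the bracket in $\Delta_\nu$ is therefore at most $2|\nu|(\epsilon_k^{-1}+u)e^{-\epsilon_ku/\sqrt2}$ in modulus. The momentum integral of this bound is $c|\nu|u^{-1/2}$, which is integrable in time. Thus $\Delta_\nu\in\mathcal A$ and $\|\Delta_\nu\|\le c|\nu|$.

By dominated convergence, the regulated correction tends to $\Delta_\nu$ in norm. For the same reason, $\Delta_\nu$ is analytic for ${\rm Re}\,\nu>0$ and continuous on the closed half-plane.

Lemma 4 with $W=e^{x\Delta_\nu}$ now gives Eq. (12), with $G$ replaced by

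$$
G(x,\nu)=\Lambda_x\big(e^{x\Delta_\nu}\big)=\lim_{\eta\to0}\mathbb E\exp\Big(x\tilde Y_\eta-\tfrac12x^2\,{\rm Var}\,Y_\eta+x\Delta_\nu\Big), \tag{15}
$$

where $Y_\eta=Y_\eta([0,1])$. Each Taylor coefficient in $x$ is the limit of a finite sum of explicit Gaussian path averages. By Eq. (11), $G(x,\nu)$ is entire in $x$, and

$$
|G(x,\nu)|\le\exp\big[c\,(1+|x|^{1/\beta}+|\nu||x|)\big].
$$

Equation (4) therefore holds uniformly for bounded $\nu$ in the closed right half-plane. Lemma 1 continues the result to $\tau=it$, which proves Eq. (1) with $G(x,i\mu t)$ at every coupling and every real time.
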